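\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\FEt}{\operatorname{FEt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mod}[1]{\mathrm{Mod}_{#1}}
\newcommand{\Perf}[1]{\mathrm{Perf}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
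\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\title[The failure of chromatic purity for Galois groups]{Separable algebras and the failure of chromatic purity for Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathew conjectured that for every $L_n$-local $\E_\infty$-ring $R$ the map $R\to L_1R$ induces an isomorphism on Galois groups. We disprove this at every prime $p$ and every height $n\geq 2$. The Lubin--Tate cochain algebra $R=E_n^{B(C_p\times C_p)}$ has trivial Galois group, while the Galois group of $L_1R$ is free profinite of rank $p$. We then show that no other height can replace height one: there is an $L_n$-local $\E_\infty$-ring $R$ for which $\pi_1(L_mR)\to\pi_1(R)$ is neither injective nor surjective for every $m<n$. To recognize covers we use the description, due to Naumann and Pol, of finite covers as separable algebras of locally constant degree.
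\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the Zariski--Nagata theorem, the \'etale fundamental group of a regular scheme does not change when a closed subset of codimension two is removed. Chromatic homotopy theory comes with a preferred such subset, namely the locus $p=v_1=0$ of formal groups of height at least two, and removing it corresponds to the localization $L_1$. Work of Rognes~\cite{Rognes} and Mathew~\cite{Mathew} attaches a profinite Galois group $\pi_1(R)$ to every connected $\E_\infty$-ring $R$, so it is natural to look for a chromatic purity theorem. Mathew proposed the following.

\begin{conjecture}[{\cite[Conjecture 10.17]{Mathew}}]
For every $L_n$-local $\E_\infty$-ring $R$, the map $R\to L_1R$ induces an isomorphism on Galois groups.
\end{conjecture}

There is nothing to prove for $n\leq 1$. For all primes and all $n\geq2$ we do two things:
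\begin{itemize}
\item[(1)] Disprove the conjecture, by computing both groups for a familiar ring.
\item[(2)] Show that it remains false when $L_1$ is replaced by any $L_m$ with $m<n$.
\end{itemize}
We first describe the evidence for the conjecture and one of our tools.

\subsection*{Purity via regularity}
In \cite[Section 10.3]{Mathew} the conjecture is proved for the global sections of $0$-affine even periodic refinements of regular stacks which are flat over the moduli stack of formal groups. It is also proved there for the local spheres $L_n\Sph$. Both arguments reduce to the Zariski--Nagata theorem. Without regularity, purity fails in algebraic geometry, and Mathew~\cite{MathewResidue} used this to construct non-algebraic Galois extensions of rational $\E_\infty$-rings. Those examples do not bear on the conjecture, because rational rings are already $L_1$-local. The difficulty in finding a counterexample is that power operations severely restrict how an $\E_\infty$-ring can sit over the height stratification. For instance, an $L_n$-local $\E_\infty$-ring vanishes as soon as its rationalization does~\cite{MNN}; see also~\cite{Hahn}.

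\subsection*{Covers via separability}
Balmer~\cite{Balmer} attached a splitting tower and a degree to every separable commutative algebra. Naumann and Pol~\cite{NP} showed that over a connected ring the finite covers are exactly the perfect separable commutative algebras of constant finite degree, and that separable algebras can be glued along any limit of stable homotopy theories. This divides the study of a cover into two steps: first find a separable algebra by descent, and then compute its degree. Over an $L_n$-local ring the second step can be carried out rationally, because the terms of the splitting tower are themselves $\E_\infty$-rings (Proposition~\ref{prop-rational}). We use this both to classify covers and to construct them.

\subsection*{Main results}
Let $E$ be a Lubin--Tate theory of height $n$ with residue field $\overline{\mathbb F}_p$. For an elementary abelian $p$-group $A$, let $\Gamma_n(A)$ be the graph with one vertex for each subgroup of rank at most $n$, and one edge for each inclusion of index $p$ between such subgroups.

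\begin{thmx}[see Theorem~\ref{thm-elementary}]\label{thm-A}
Let $n\geq 2$, let $A$ be an elementary abelian $p$-group and put $R=E^{BA}$. Then $L_mR$ is connected for $1\leq m\leq n$, and the following hold.
\begin{itemize}
\item[(1)] The group $\pi_1(L_mR)$ is trivial for $2\leq m\leq n$. In particular, $\pi_1(R)$ is trivial.
\item[(2)] The group $\pi_1(L_1R)$ is the profinite completion of the fundamental group of $\Gamma_n(A)$. For $A=C_p\times C_p$ it is free profinite of rank $p$.
\end{itemize}
\end{thmx}

So the conjecture fails for a $K(n)$-local even periodic ring which is finite free over $E$, and whose $\pi_0$ is a complete intersection. Part (1) might suggest that the conjecture is only off by one height. Our second result rules this out.

\begin{thmx}\label{thm-B}
Let $n\geq 2$.
\begin{itemize}
\item[(1)] There is a $K(n)$-local $\E_\infty$-ring $T$ and an idempotent of $\pi_0L_{n-1}T$ which does not come from $\pi_0T$, see Theorem~\ref{thm-idempotent}.
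\item[(2)] There is a connected $L_n$-local $\E_\infty$-ring $R$ with $L_{n-1}R\simeq L_{n-1}\Sph$ such that every finite group is a quotient of the cokernel of $\pi_1(L_{n-1}R)\to\pi_1(R)$, see Theorem~\ref{thm-sphere}.
\item[(3)] There is an $L_n$-local $\E_\infty$-ring $R$, with all $L_mR$ connected, such that $\pi_1(L_mR)\to\pi_1(R)$ is neither injective nor surjective for every $0\leq m<n$, see Theorem~\ref{thm-neither}.
\end{itemize}
\end{thmx}

The two theorems have different causes. In Theorem~\ref{thm-A}, the scheme $\Spec\pi_0R$ is a union of regular schemes of level structures, as in the work of Greenlees and Strickland~\cite{GS}. After removing the points of height at least two, these components stay simply connected but meet in a pattern with loops. Naumann, Pol and Ramzi~\cite{NPR} compute the fundamental groupoid of a Burnside ring by a similar gluing. In Theorem~\ref{thm-B}, we construct a ring whose spectrum has a piece that meets the rest only at height $n$. The point is a class in the group algebra $E[C_p]$ all of whose total power operations are rationally transfers from the trivial group.

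The paper is organized as follows.
Section~\ref{sec-prelim} states the results from the literature that we need about covers.
In Section~\ref{sec-local} we prove the rational criterion for covers and use it to turn idempotents into Galois extensions.
Section~\ref{sec-descent} contains two descent statements, one for cochain algebras and one for chromatic localizations of $E$-algebras.
In Section~\ref{sec-elementary} we prove Theorem~\ref{thm-A}.
Section~\ref{sec-idempotent} constructs the ring $T$, and Section~\ref{sec-tower} deduces the rest of Theorem~\ref{thm-B}.

\part{Finite covers and chromatic localization}

This part develops the tools for classifying and constructing finite covers of $L_n$-local rings. The central statement is Proposition~\ref{prop-rational}.

\section{Preliminaries}\label{sec-prelim}

In this section we fix our conventions and list the known facts about separable algebras on which we rely.

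\begin{notation}
We fix a prime $p$. Ring spectra and algebras over them are always $\E_\infty$, and we simply call them rings and algebras. A ring $R$ is \emph{connected} if $\pi_0R$ has exactly two idempotents. We write $L_n$ for Bousfield localization at $K(0)\oplus\dots\oplus K(n)$, so that $L_0$ is rationalization. The functor $L_n$ is smashing \cite[Theorem 7.5.6]{Ravenel}. Thus $L_nM\simeq L_nR\otimes_RM$ for every $R$-module $M$, and modules over an $L_n$-local ring are $L_n$-local.
\end{notation}

\begin{definition}
Let $R$ be a ring and let $B$ be an $R$-algebra.
\begin{itemize}
\item $B$ is \emph{separable} if $B\otimes_RB\to B$ has a bimodule section. We write $\Sep(R)$ for the $\infty$-category of separable $R$-algebras which are perfect as $R$-modules.
\item $B$ is \emph{descendable} if the thick tensor ideal it generates contains $R$.
\item $B$ is a \emph{finite cover} if there is a descendable $R$-algebra $R'$ such that $B\otimes_RR'$ is a finite product of algebras $R'[e^{-1}]$ with $e$ idempotent. We write $\Cov(R)$ for the $\infty$-category of finite covers.
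\item $B$ is \emph{finite \'etale} if $\pi_0B$ is finite \'etale over $\pi_0R$ and $\pi_*B=\pi_0B\otimes_{\pi_0R}\pi_*R$.
\end{itemize}
\end{definition}

The $\infty$-category $\Cov(R)^{\mathrm{op}}$ is a Galois category, and in particular a $1$-category \cite[Theorem 6.5]{Mathew}. If $R$ is connected, it is the category of finite continuous sets over the profinite group $\pi_1(R)$. We never use this symbol for a homotopy group of a ring. A map $R\to R'$ of connected rings induces $\pi_1(R')\to\pi_1(R)$. Finite \'etale $R$-algebras are finite covers, and $\pi_0$ identifies them with finite \'etale $\pi_0R$-algebras \cite[Proposition 6.10]{Mathew}.

Every $B\in\Sep(R)$ has a \emph{splitting tower} $R=B^{[0]}\to B=B^{[1]}\to B^{[2]}\to\cdots$, characterized by
\[
B^{[d]}\otimes_{B^{[d-1]}}B^{[d]}\simeq B^{[d]}\times B^{[d+1]},
\]
where the first projection is the multiplication. Its terms are perfect $R$-algebras, and it commutes with base change \cite[Construction 5.3, Remark 5.4 and Lemma 5.9]{NP}. The \emph{degree} of $B$ at a point of the Balmer spectrum of $\Perf R$ is the supremum of those $d$ for which $B^{[d]}$ is nonzero at that point.

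\begin{theorem}[Naumann--Pol]\label{thm-NP}
Let $R$ be a ring.
\begin{itemize}
\item[(a)] An algebra $B\in\Sep(R)$ has constant degree $d<\infty$ if and only if $B^{[d+1]}=0$ and $B^{[d]}$ is descendable. A finite \'etale algebra of constant rank $d$ has constant degree $d$, and an algebra of constant degree $d\geq1$ is descendable.
\item[(b)] We have $\Cov(R)\subseteq\Sep(R)$. Every $B\in\Sep(R)$ of constant finite degree is a finite cover, and the converse holds if $R$ is connected.
\item[(c)] If $\Mod R\simeq\lim_i\Mod{R_i}$ for a diagram of $R$-algebras $R_i$, then $\Sep(R)\simeq\lim_i\Sep(R_i)$.
\end{itemize}
\end{theorem}

\begin{proof}
In \cite{NP}, part (a) is contained in Lemmas 5.19 and 7.4 and Proposition 8.11. Part (b) is contained in Theorem 8.10 and Propositions 3.7 and 8.11, and part (c) in Proposition 6.3.
\end{proof}

\begin{theorem}\label{thm-regular}
Let $R$ be an even periodic ring with $\pi_0R$ regular and Noetherian.
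\begin{itemize}
\item[(a)] Every finite cover of $R$ is finite \'etale \cite[Theorem 6.29]{Mathew}.
\item[(b)] If $2$ is invertible in $\pi_0R$, then every object of $\Sep(R)$ is finite \'etale \cite[Theorem 10.7]{NP}.
\end{itemize}
\end{theorem}

Finally, we need the following case of May's nilpotence conjecture.

\begin{theorem}[Mathew--Naumann--Noel {\cite[Theorem 2.1]{MNN}}]\label{thm-May}
A ring $R$ with $L_0R=0$ is $K(i)$-acyclic for all $0<i<\infty$. In particular, an $L_n$-local ring with $L_0R=0$ is zero.
\end{theorem}

\begin{corollary}\label{cor-idempotents}
Let $R$ be an $L_n$-local ring and let $0\leq m\leq n$. Then $\pi_0R\to\pi_0L_mR$ is injective on idempotents. In particular, $R$ is connected if $L_mR$ is.
\end{corollary}

\begin{proof}
If an idempotent $e$ maps to zero, then $L_0(R[e^{-1}])=0$, so $e=0$ by Theorem~\ref{thm-May}. If $e$ and $e'$ have the same image, apply this to $e(1-e')$ and $e'(1-e)$.
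\end{proof}

\section{Finite covers of \texorpdfstring{$L_n$}{Ln}-local rings}\label{sec-local}

In this section we show that the degree of a separable algebra over an $L_n$-local ring can be read off rationally. We then construct covers by gluing. The use of Theorem~\ref{thm-May} to promote a rational statement to a chromatic one follows~\cite{CMNN}.

\begin{proposition}\label{prop-rational}
Let $R$ be an $L_n$-local ring and let $B\in\Sep(R)$. If $L_0B$ has constant degree $d<\infty$ over $L_0R$, then $B$ is a finite cover of constant degree $d$.
\end{proposition}

\begin{proof}
We check the two conditions of Theorem~\ref{thm-NP}(a). The ring $B^{[d+1]}$ is $L_n$-local and its rationalization is $(L_0B)^{[d+1]}=0$. So it vanishes by Theorem~\ref{thm-May}.

Let $R\to R'$ be the finite localization of $\Mod R$ away from the thick ideal generated by the perfect module $B^{[d]}$. Thus $R'$ is an $R$-algebra with $R'\otimes_RB^{[d]}=0$, and $R'=0$ if and only if $B^{[d]}$ is descendable. The $L_0R$-module $L_0R'$ is killed by tensoring with the descendable algebra $(L_0B)^{[d]}$, so it is zero. Hence $R'=0$ by Theorem~\ref{thm-May}. We conclude with Theorem~\ref{thm-NP}(b).
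\end{proof}

\begin{construction}\label{con-gluing}
Let $n\geq1$, let $S$ be an $L_n$-local ring, and let $Q\to L_{n-1}S$ be a map of $L_{n-1}$-local rings. We form the $L_n$-local ring
\[
R=S\times_{L_{n-1}S}Q .
\]
Since $L_{n-1}$ is exact, the second projection induces $L_{n-1}R\simeq Q$.
\end{construction}

\begin{lemma}\label{lem-gluing}
In Construction~\ref{con-gluing}, base change gives an equivalence
\[
\Sep(R)\simeq\Sep(S)\times_{\Sep(L_{n-1}S)}\Sep(Q).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-NP}(c) it suffices to prove the analogous statement for modules. An object of the pullback consists of an $S$-module $M$, a $Q$-module $N$ and an equivalence $L_{n-1}M\simeq N\otimes_QL_{n-1}S$. The right adjoint of the base change functor sends it to $M\times_{L_{n-1}M}N$. The unit of this adjunction is an equivalence, because tensoring preserves the pullback square defining $R$. It remains to see that the right adjoint is conservative. Suppose that $M\times_{L_{n-1}M}N=0$. Applying $L_{n-1}$ gives $N=0$. Then $L_{n-1}M=0$, so the pullback is $M$, and $M=0$.
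\end{proof}

The next result converts an idempotent which does not extend to height $n$ into a loop.

\begin{proposition}\label{prop-loops}
In Construction~\ref{con-gluing}, suppose that $Q$ is connected and that $S=S_1\times\dots\times S_r\times S'$, where $S'$ may be zero. Suppose that for each $i$ there is an idempotent $e_i\in\pi_0L_{n-1}S_i$ which is not in the image of $\pi_0S_i$. Then $R$ is connected. Moreover, for every finite group $G$ generated by $r$ elements, there is a continuous surjection $\pi_1(R)\to G$ which is trivial on the image of $\pi_1(Q)$.
\end{proposition}

\begin{proof}
The ring $R$ is connected by Corollary~\ref{cor-idempotents}. Choose generators $g_1,\dots,g_r$ of $G$. Let $\alpha$ be the automorphism of the split cover $\prod_GL_{n-1}S$ which is given by $(c_h)_h\mapsto(c_{g_ih})_h$ over the factor $(L_{n-1}S_i)[e_i^{-1}]$ of $L_{n-1}S$, and by the identity over the remaining factors. By Lemma~\ref{lem-gluing} we can glue $\prod_GQ$ to $\prod_GS$ along $\alpha$ and obtain $B\in\Sep(R)$. We have $L_{n-1}B\simeq\prod_GQ$, so $B$ is a finite cover of degree $|G|$ by Proposition~\ref{prop-rational}.

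The action of $G$ on the split covers by right translation commutes with $\alpha$. Since finite covers form $1$-categories, this gives an action of $G$ on $B$. It is simply transitive on the fibre over a base point of $Q$.

We claim that $B$ is connected. An idempotent $\epsilon\in\pi_0B$ maps to an idempotent of $\prod_G\pi_0Q$, that is, to a function $\chi\colon G\to\{0,1\}$. By the definition of $\alpha$, each of the elements
\[
\chi(h)(1-e_i)+\chi(g_ih)e_i\in\pi_0L_{n-1}S_i
\]
lies in the image of $\pi_0S_i$. Neither $e_i$ nor $1-e_i$ does, so $\chi(g_ih)=\chi(h)$ for all $i$ and $h$. Hence $\chi$ is constant, and $\epsilon\in\{0,1\}$ by Corollary~\ref{cor-idempotents}.

Thus $B$ is a connected $G$-torsor, and it is classified by a surjection $\pi_1(R)\to G$. This surjection is trivial on $\pi_1(Q)$ because $B\otimes_RQ$ is split.
\end{proof}

\section{Descent for cochain algebras and for Lubin--Tate algebras}\label{sec-descent}

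In this section we describe separable algebras over two further kinds of limits. For a ring $C$ and a space $Y$, we write $C^Y$ for the ring of $C$-valued cochains on $Y$.

\begin{lemma}\label{lem-cochains}
Let $C$ be a ring and $Y$ a connected pointed space. Let $B\in\Sep(C^Y)$ and put $B_0=B\otimes_{C^Y}C$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $Y$ is simply connected and $B_0$ is a finite cover of $C$;
\item[(b)] $Y=BG$ for a finite group $G$, the group $\pi_0C$ is torsion free, and $B_0$ is finite \'etale over $C$.
\end{itemize}
Then $B\simeq B_0\otimes_CC^Y$ as $C^Y$-algebras.
\end{lemma}

\begin{proof}
The ring $C^Y$ is the endomorphism ring of the unit of $\Fun(Y,\Mod C)$. So there is a fully faithful symmetric monoidal functor $\Perf{C^Y}\to\Fun(Y,\Mod C)$ whose image is the thick subcategory generated by the unit. It sends $B$ to a local system of $C$-algebras with fibre $B_0$, and it sends $B_0\otimes_CC^Y$ to the constant local system. As $\Cov(C)$ is a $1$-category, it suffices to show that the fundamental group of $Y$ acts trivially on $B_0$. This is clear in case (a).

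In case (b), consider the objects $M\in\Fun(BG,\Mod C)$ such that $G$ acts trivially on $\pi_*M\otimes\Q$. By Maschke's theorem they form a thick subcategory, and this subcategory contains the unit. Hence $G$ acts trivially on $\pi_0B_0\otimes\Q$, and therefore on the torsion free group $\pi_0B_0$. An automorphism of a finite \'etale algebra is determined by its effect on $\pi_0$.
\end{proof}

\begin{notation}
From now on $n\geq2$, and $E$ is a Lubin--Tate theory of height $n$ over $k=\overline{\mathbb F}_p$ with formal group $\G$. We write
\[
E_0=W(k)[[u_1,\dots,u_{n-1}]],\qquad E_*=E_0[\beta^{\pm1}],\qquad u_0=p,\qquad u_n=1.
\]
We choose the $u_i$ and a coordinate $x\in E^0(BS^1)$ such that
\begin{equation}\label{eq-pseries}
[p](x)\equiv u_sx^{p^s}\pmod{u_0,\dots,u_{s-1},x^{p^s+1}}\qquad(0\leq s\leq n).
\end{equation}
For an $E$-algebra $R$, let $\mathcal O$ be the Zariski sheaf of rings on $\Spec\pi_0R$ with $\mathcal O(D(w))=R[w^{-1}]$. For $0\leq m\leq n$ we put
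\[
U_m=D(u_0)\cup\dots\cup D(u_m)\subseteq\Spec\pi_0R .
\]
The \emph{height} of a point is the least $h$ such that $u_h$ does not vanish there. Thus $U_m$ is the locus of height at most $m$.
\end{notation}

\begin{lemma}\label{lem-open}
Let $R$ be an $E$-algebra and let $0\leq m\leq n$. Then $L_mR\simeq\mathcal O(U_m)$ and
\[
\Sep(L_mR)\simeq\lim_{\emptyset\neq I\subseteq\{0,\dots,m\}}\Sep(R[u_I^{-1}]),\qquad\text{where } u_I=\prod_{i\in I}u_i .
\]
\end{lemma}

\begin{proof}
On $p$-local $MU$-modules, $L_m$ agrees with the \v Cech localization away from the ideal $(p,v_1,\dots,v_m)$, see \cite[Section 6]{GM} or \cite[Section 3]{BS}. This says that $L_mR\simeq\lim_IR[u_I^{-1}]=\mathcal O(U_m)$. Since the limit is finite, the functor $\Mod{L_mR}\to\lim_I\Mod{R[u_I^{-1}]}$ is fully faithful. Its right adjoint is conservative, because a compatible family $(M_I)$ satisfies $(\lim_IM_I)[u_i^{-1}]\simeq M_{\{i\}}$. So the functor is an equivalence, and Theorem~\ref{thm-NP}(c) applies.
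\end{proof}

\part{Applications: counterexamples to purity}

We now apply these tools to two families of rings. The first consists of the cochain algebras of elementary abelian groups, whose separable algebras we classify completely. The second is built from a quotient of the group algebra $E[C_p]$.

\section{The Lubin--Tate cohomology of elementary abelian groups}\label{sec-elementary}

In this section we prove Theorem~\ref{thm-A}. We fix an elementary abelian $p$-group $A$ of rank $r$, and put $R=E^{BA}$ and $X=\Spec\pi_0R$. The proof has three steps:
\begin{itemize}
\item[(1)] We determine how the components of $X$ meet in height one, see Lemmas~\ref{lem-points} and~\ref{lem-strata}.
\item[(2)] We deduce the \'etale fundamental groups of the open subschemes $U_m\subseteq X$, see Proposition~\ref{prop-etale}.
\item[(3)] We show that perfect separable algebras over localizations of $R$ are finite \'etale, although $X$ is singular, see Proposition~\ref{prop-algebraic}.
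\end{itemize}

Write $A^*$ for the character group of $A$, and $x_a\in\pi_0R$ for the Euler class of $a\in A^*$. If $x_1,\dots,x_r$ are the Euler classes of a basis, then
\[
\pi_*R=E_*[[x_1,\dots,x_r]]/([p](x_1),\dots,[p](x_r)).
\]
So $\pi_0R$ is a complete local complete intersection with residue field $k$, and it is finite free over $E_0$. Let $f\in E_0[x]$ be the Weierstrass polynomial of $[p](x)$, which has degree $p^n$. Then $\G[p]=\Spec E_0[x]/(f)$, and $X$ is the scheme of homomorphisms $A^*\to\G[p]$.

\begin{definition}
Let $J\subseteq A$ be a subgroup of rank at most $n$. Restriction identifies $\Spec\pi_0E^{BJ}$ with the closed subscheme of $X$ on which $x_a=0$ for all characters $a$ that are trivial on $J$. We let $X_J\subseteq\Spec\pi_0E^{BJ}$ be the closed subscheme on which $\prod_{a\in J^*}(x-x_a)$ divides $f$.
\end{definition}

This is Drinfeld's scheme of level structures. Its coordinate ring is a regular local ring which is finite flat over $E_0$, see \cite[Proposition 4.3]{Drinfeld} and its proof, or \cite[Section 7]{StricklandSub}.

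For a point $\xi\in X$, the characters $a$ with $x_a(\xi)=0$ form a subgroup of $A^*$. We let $A_\xi\subseteq A$ be its annihilator.

\begin{lemma}\label{lem-points}
Let $\xi\in X$ have height $h$. Then $A_\xi$ has rank at most $n-h$, and every subgroup of rank at most $n-h$ arises from some point of height $h$. Moreover, $\xi\in X_J$ if and only if $A_\xi\subseteq J$ and $[J:A_\xi]\leq p^h$.
\end{lemma}

\begin{proof}
Let $E_0\to\kappa$ be a geometric point of height $h$. By \eqref{eq-pseries}, the root $0$ of $f$ has multiplicity $p^h$ over $\kappa$. Since $\G[p]$ is a group scheme, all roots have this multiplicity, and so $\G[p](\kappa)\cong(\Z/p)^{n-h}$. A $\kappa$-point $\xi$ of $X$ is a homomorphism $A^*\to\G[p](\kappa)$, and its image is isomorphic to $A_\xi^*$. This proves the first claim. The homomorphism factors through $J^*$ if and only if $A_\xi\subseteq J$. In that case every root of $\prod_{a\in J^*}(x-x_a(\xi))$ is a root of $f$ and occurs with multiplicity $[J:A_\xi]$. This proves the second claim.
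\end{proof}

\begin{lemma}\label{lem-strata}
For a subgroup $J\subseteq A$ of rank $s\leq n-1$, let $Z_J$ be the set of points $\xi$ of height one with $A_\xi=J$. Then the sets $Z_J$ are the connected components of the height one locus $U_1\cap V(p)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-points}, these sets are nonempty and partition $U_1\cap V(p)$. For each $a\in A^*$, formula \eqref{eq-pseries} gives a relation $x_a^p(u_1+c_ax_a)=0$ in $\pi_0R/p$, for some element $c_a$. So $V(x_a)$ and $V(u_1+c_ax_a)$ are complementary closed subsets of $U_1\cap V(p)$. It follows that each $Z_J$ is open and closed in this locus.

It remains to show that $Z_J$ is connected. Over $X_J$ we can write
\[
f(x)=q(x)\prod_{a\in J^*}(x-x_a).
\]
Comparing linear terms shows that $p$ is a unit multiple of $q(0)\prod_{a\neq0}x_a$. Hence $Z_J$ is the open subset of $V(q(0))\subseteq X_J$ on which $u_1\prod_{a\neq0}x_a$ is invertible.

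The quotient of the coordinate ring of $X_J$ by all the $x_a$ is the largest quotient of $E_0$ over which $x^{p^s}$ divides $f$. By \eqref{eq-pseries} this is $E_0/(u_0,\dots,u_{s-1})$, and the image of $q(0)$ in it is a unit multiple of $u_s$. As $s\leq n-1$, this image lies in the maximal ideal but not in its square. The same therefore holds for $q(0)$ in the regular local coordinate ring of $X_J$. So $V(q(0))$ is irreducible, and so is its nonempty open subset $Z_J$.
\end{proof}

We write $\FEt(U)$ for the category of finite \'etale covers of a scheme $U$.

\begin{proposition}\label{prop-etale}
For $2\leq m\leq n$, the scheme $U_m$ is connected and simply connected. The category $\FEt(U_1)$ is equivalent to the category of finite covering spaces of the connected graph $\Gamma_n(A)$.
\end{proposition}

\begin{proof}
The scheme $X=U_n$ is strictly local, so it is connected and simply connected. If $2\leq m<n$, then the complement of $U_m$ is cut out by a regular sequence of length $m+1\geq3$. By Grothendieck's purity theorem \cite[Expos\'e X, 3.3 and 3.4]{SGA2}, removing a closed subset of codimension at least three from a local complete intersection does not change its finite \'etale covers. This proves the first claim.

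Put $Y_J=X_J\cap U_1$. The scheme $X_J$ is regular and strictly local, and $X_J\setminus Y_J$ has codimension two. By the Zariski--Nagata theorem (loc.\ cit.), $Y_J$ is connected and simply connected.

By Lemma~\ref{lem-points}, a point of height zero lies on exactly one $Y_J$. A point of $Z_J$ lies on $Y_{J'}$ if and only if $J'$ belongs to the set
\[
\mathcal N(J)=\{J'\supseteq J \mid [J':J]\leq p\}.
\]
So an intersection of two or more distinct subschemes $Y_{J'}$ is, as a topological space, the disjoint union of those $Z_J$ for which $\mathcal N(J)$ contains all the subgroups $J'$ involved.

The map $\coprod_JY_J\to U_1$ is finite and surjective, so it is of effective descent for finite \'etale covers \cite[Expos\'e IX, 4.7]{SGA1}. A cover of $Y_J$ is constant, say with fibre $F_J$, and an isomorphism between constant covers is a locally constant family of bijections. By Lemma~\ref{lem-strata}, a descent datum therefore consists of a transitive system of bijections between the sets $F_{J'}$ with $J'\in\mathcal N(J)$, one system for each $J$ of rank at most $n-1$. Since $J\in\mathcal N(J)$, such a system amounts to an arbitrary choice of bijections $F_J\cong F_{J'}$ for all $J'\supseteq J$ of index $p$. These are exactly the data of a finite covering space of $\Gamma_n(A)$. The graph is connected, as every vertex is joined to the trivial subgroup by a path.
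\end{proof}

\begin{proposition}\label{prop-algebraic}
For every $w\in\pi_0R$, every $B\in\Sep(R[w^{-1}])$ is finite \'etale.
\end{proposition}

\begin{proof}
The module $\pi_*B$ is finitely generated over the Noetherian ring $\pi_*R[w^{-1}]$. It suffices to show that $\pi_*B$ is concentrated in even degrees and that $\pi_0B$ is flat. Indeed, the K\"unneth isomorphism then shows that $\pi_0B$ is a finite flat separable algebra, so it is \'etale. We check the two properties at a prime $\p\in X$ with $w\notin\p$.

Put $J=A_\p$ and choose a decomposition $A=J\times J'$. The prime $\p$ is a point of the closed subscheme $\Spec\pi_0E^{BJ}$, and we let $C$ be the localization of $E^{BJ}$ at this point. For $0\neq a\in J^*$ the class $x_a$ is invertible in $\pi_0C$. Since $x_a-x_b$ is a unit multiple of $x_{a-b}$, the roots $x_a$ of $f$ have invertible differences, and so $\prod_{a\in J^*}(x-x_a)$ divides $f$ over $\pi_0C$. Therefore $\pi_0C$ is a local ring of $X_J$. In particular, it is regular and flat over $E_0$.

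Consider the map $R=(E^{BJ})^{BJ'}\to C^{BJ'}$, and let $x_1,\dots,x_s$ be the Euler classes of a basis of $(J')^*$. The ring $\pi_0C[[x_1,\dots,x_s]]$ is a completion of a localization of a finite flat $E_0[[x_1,\dots,x_s]]$-algebra. So the elements $[p](x_i)$ form a regular sequence in it, and the Gysin sequences give
\[
\pi_*C^{BJ'}=\pi_*C[[x_1,\dots,x_s]]/([p](x_1),\dots,[p](x_s)).
\]
In degree zero this is the $(x_1,\dots,x_s)$-adic completion of $\pi_0C\otimes_{E_0}\pi_0E^{BJ'}$, which is a localization of $\pi_0R$. Thus $\pi_0C^{BJ'}$ is flat over $\pi_0R$. It is also local, with maximal ideal lying over $\p$, so it is faithfully flat over $(\pi_0R)_\p$. It now suffices to prove that $\widehat B=B\otimes_{R[w^{-1}]}C^{BJ'}$ is finite \'etale over $C^{BJ'}$.

Let $B_0=\widehat B\otimes_{C^{BJ'}}C\in\Sep(C)$. The ring $L_0C$ is even periodic, and its $\pi_0$ is a regular Noetherian domain containing $\Q$. By Theorem~\ref{thm-regular}(b), the algebra $L_0B_0$ is finite \'etale, necessarily of constant rank. Proposition~\ref{prop-rational} shows that $B_0$ is a finite cover of $C$, so it is finite \'etale by Theorem~\ref{thm-regular}(a). Finally, $\widehat B\simeq B_0\otimes_CC^{BJ'}$ by Lemma~\ref{lem-cochains}(b).
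\end{proof}

\begin{theorem}\label{thm-elementary}
Let $R=E^{BA}$ and $1\leq m\leq n$. Then $L_mR$ is connected and
\[
\Cov(L_mR)=\Sep(L_mR)\simeq\FEt(U_m)^{\mathrm{op}}.
\]
The group $\pi_1(L_mR)$ is trivial for $m\geq2$. For $m=1$ it is the profinite completion of the fundamental group of $\Gamma_n(A)$, and this is free profinite of rank $p$ if $A=C_p\times C_p$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem-open} and Proposition~\ref{prop-algebraic} give
\[
\Sep(L_mR)\simeq\lim_I\FEt(D(u_I))^{\mathrm{op}}\simeq\FEt(U_m)^{\mathrm{op}}.
\]
The scheme $U_m$ is connected by Proposition~\ref{prop-etale}. So $L_mR$ is connected, and for every $B\in\Sep(L_mR)$ the algebra $L_0B$ is finite \'etale of constant rank. Hence $B$ is a finite cover by Proposition~\ref{prop-rational}. The Galois groups are now given by Proposition~\ref{prop-etale}. For $A=C_p\times C_p$ the graph has $p+3$ vertices and $2p+2$ edges, so its fundamental group is free of rank $p$.
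\end{proof}

This disproves the conjecture. Note that the non-split covers of $L_1R$ do not extend to $R$ even as perfect separable algebras, so purity also fails for this a priori larger class of algebras.

\section{An idempotent which does not extend}\label{sec-idempotent}

In this section we construct a $K(n)$-local ring $T$ such that $L_{n-1}T$ has a nonzero rational direct factor. We obtain $T$ by killing classes in the $\E_\infty$ sense. This also kills all their power operations, and the work lies in showing that not too much is lost. Controlling such quotients through the $E$-theory of symmetric groups is a technique from \cite{Hahn,BSY}.

\begin{notation}
Let $H=E\otimes\Sigma^\infty_+C_p$ be the group algebra. It is $K(n)$-local, and $\pi_0H=E_0[\gamma]/(\gamma^p-1)$ for a generator $\gamma$ of $C_p$.
\end{notation}

We use the following results of Kashiwabara and Strickland, see \cite[Theorem 3.2 and Section 5]{Strickland}. They are stated there for a finite residue field and extend to $k$ by base change.

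\begin{theorem}\label{thm-Strickland}
The completed homology $E^\vee_*(B\Sigma_r)$ and the cohomology $E^*(B\Sigma_r)$ are finite free, even and dual to each other. The homotopy ring of the free $K(n)$-local $E$-algebra on a class $z$ of degree zero is the completion of $\bigoplus_rE_*^\vee(B\Sigma_r)$ at $(u_0,\dots,u_{n-1})$. This direct sum is a polynomial ring over $E_*$ on countably many generators, each of which lies in $E_0^\vee(B\Sigma_r)$ for some $r\geq1$.
\end{theorem}

The algebra map to $H$ which sends $z$ to $a\in\pi_0H$ is given on the $r$-th summand by the total power operation
\[
P_r(a)\in H^0(B\Sigma_r)=\operatorname{Hom}_{E_0}(E_0^\vee(B\Sigma_r),\pi_0H).
\]
Here $H^0$ denotes the cohomology theory represented by $H$, and this group is torsion free. The operation $P_r$ is multiplicative, and $P_r(a)$ restricts to $a^r$ on the trivial subgroup. It also satisfies
\begin{equation}\label{eq-sum}
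P_r(a+b)=\sum_{i+j=r}\tr_{\Sigma_i\times\Sigma_j}^{\Sigma_r}\bigl(P_i(a)\times P_j(b)\bigr),
\end{equation}
see \cite[Chapter VIII]{BMMS}. Since $\gamma$ comes from a point of the discrete commutative monoid $C_p$, we have $P_r(\gamma)=\gamma^r$.

The proof of the next lemma takes the logarithm of the total power operation, as in Ganter's product formulas~\cite{Ganter}.

\begin{lemma}\label{lem-power}
For all $a\in\pi_0H$ and $r\geq1$ we have $P_r(a(\gamma-1))=a^rP_r(\gamma-1)$.
\end{lemma}

\begin{proof}
We may invert $p$. Give $\mathcal H=\prod_{r\geq0}H^0(B\Sigma_r)[1/p]$ the product defined by the transfers from $\Sigma_i\times\Sigma_j$ to $\Sigma_{i+j}$. This makes $\mathcal H$ a complete graded commutative $\Q$-algebra. The element $P(a)=\sum_rP_r(a)$ has constant term $1$, and \eqref{eq-sum} says that $\log P$ is additive.

Let $\partial\colon\mathcal H\to\mathcal H$ be given by restriction from $\Sigma_r$ to $\Sigma_{r-1}$ in degree $r\geq1$, and by zero in degree $0$. It is a derivation by the double coset formula. It is injective in degree $r$ when $p\nmid r$, because the index of $\Sigma_{r-1}$ is then prime to $p$ and $H$ is $p$-local.

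Write $\log P(1)=\sum_{r\geq1}c_r$ with $c_r$ of degree $r$. Since $\partial P(1)=P(1)$, we have $\partial\log P(1)=1$, so $\partial c_r=0$ for $r\geq2$. Hence $c_r=0$ unless $r=1$ or $p\mid r$. Multiplication by $\gamma^r$ in degree $r$ is an automorphism of $\mathcal H$ which takes $P(1)$ to $P(\gamma)$. As $\gamma^p=1$, we obtain
\[
\log P(\gamma-1)=\sum_{r\geq1}(\gamma^r-1)c_r=(\gamma-1)c_1 .
\]
Here $c_1$ is the unit element of $H^0(B\Sigma_1)$. Exponentiating gives
\[
P_r(\gamma-1)=\frac{1}{r!}\tr_1^{\Sigma_r}\bigl((\gamma-1)^r\bigr).
\]
By the projection formula, the cup product of this class with $P_r(a)$ is $a^rP_r(\gamma-1)$.
\end{proof}

\begin{construction}\label{con-T}
Let $F$ be the free $K(n)$-local $E$-algebra on classes $z_1,\dots,z_{n-1}$ of degree zero. Let $\varphi\colon F\to H$ send $z_i$ to $u_i(\gamma-1)$, and let $F\to E$ send each $z_i$ to zero. We define
\[
T=L_{K(n)}(H\otimes_FE),\qquad \tau=p-(1+\gamma+\dots+\gamma^{p-1})\in\pi_0T .
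\]
The element $\tau$ is a multiple of $\gamma-1$, so in $\pi_0T$ we have
\begin{equation}\label{eq-tau}
\tau^2=p\tau\qquad\text{and}\qquad u_i\tau=0\quad(1\leq i\leq n-1).
\end{equation}
\end{construction}

\begin{proposition}\label{prop-functional}
There is a $\pi_0H$-linear map
\[
\pi_0T\to\pi_0H/(u_1,\dots,u_{n-1})=W(k)[C_p]
\]
which sends $1$ to $1$.
\end{proposition}

\begin{proof}
The algebra $F$ is the $K(n)$-local tensor product of $n-1$ free algebras on one class. By Theorem~\ref{thm-Strickland}, $\pi_*F$ is the completion of a polynomial ring $E_*[y_1,y_2,\dots]$, where each $y_j$ lies in a summand $E_0^\vee(B\Sigma_r)$, with $r\geq1$, of one of the tensor factors. So $y_j$ maps to zero in $E_0$. By Lemma~\ref{lem-power}, $\varphi(y_j)$ lies in the ideal $(u_1,\dots,u_{n-1})$ of $\pi_0H$.

Define $F$-modules by $F_0=F$ and $F_j=\operatorname{cofib}(y_j\colon F_{j-1}\to F_{j-1})$, and let $F_\infty$ be their colimit. Suppose that $N$ is an $F$-module on which each $y_j$ acts by a nullhomotopic map of $F$-modules. Then every $F$-linear map $F\to N$ extends over $F_\infty$. Indeed, any map $g\colon F_{j-1}\to N$ satisfies $g\circ y_j\simeq y_j\circ g\simeq0$, so it extends over $F_j$. We apply this observation twice.

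First take $N=E$, which gives a map $F_\infty\to E$ extending the augmentation. After tensoring over $E$ with the Koszul object $E/(u_0,\dots,u_{n-1})$, the homotopy of $F$ becomes $k[\beta^{\pm1}][y_1,y_2,\dots]$, on which the sequence $(y_j)$ is regular. So $F_\infty\to E$ becomes an equivalence, and hence it is a $K(n)$-equivalence. It follows that $T\simeq L_{K(n)}(H\otimes_FF_\infty)$ as $H$-modules under $H$.

Next take $N=H\otimes_EE/u_1\otimes_E\dots\otimes_EE/u_{n-1}$. This is a $K(n)$-local $H$-module with $\pi_0N=W(k)[C_p]$. Multiplication by $u_i$ on $E/u_i$ is nullhomotopic as an $E$-module map, because it vanishes on the unit and $E/u_i$ has no odd homotopy. So the ring homomorphism $\pi_0H\to\pi_0\operatorname{End}_H(N)$ kills $u_1,\dots,u_{n-1}$, and therefore kills every $\varphi(y_j)$. We obtain an $F$-linear map $F_\infty\to N$ sending $1$ to $1$. Extending scalars to $H$ and localizing gives an $H$-linear map $T\to N$, and we apply $\pi_0$.
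\end{proof}

\begin{theorem}\label{thm-idempotent}
For every $T$-algebra $S$, the ring $S[\tau^{-1}]$ is rational and is a direct factor of $L_{n-1}S$. For $S=T$, the corresponding idempotent $e\in\pi_0L_{n-1}T$ is not in the image of $\pi_0T$. In particular, $T[\tau^{-1}]\neq0$.
\end{theorem}

\begin{proof}
By \eqref{eq-tau} we have $\tau=p$ on $D(\tau)$, and $\tau=0$ on $D(p-\tau)$ and on each $D(u_i)$ with $1\leq i\leq n-1$. So $S[\tau^{-1}]$ is rational, and in $\Spec\pi_0S$ there is a disjoint decomposition
\[
U_{n-1}=D(\tau)\sqcup\bigl(D(p-\tau)\cup D(u_1)\cup\dots\cup D(u_{n-1})\bigr).
\]
The first claim now follows from Lemma~\ref{lem-open}.

The image of $e$ in $\pi_0T[1/p]$ is $\tau/p$. If $e$ were the image of some $\lambda\in\pi_0T$, then $p\lambda-\tau$ would be killed by a power of $p$. The group $W(k)[C_p]$ is torsion free, so Proposition~\ref{prop-functional} would show that $\tau$ is divisible by $p$ in $W(k)[C_p]$. This is false, since the coefficient of $\gamma$ in $\tau$ is $-1$.
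\end{proof}

\section{Galois groups along the chromatic tower}\label{sec-tower}

In this section we feed the ring $T$ into Construction~\ref{con-gluing} and complete the proof of Theorem~\ref{thm-B}. We begin with a ring which cannot be told apart from the sphere below height $n$.

\begin{theorem}\label{thm-sphere}
There is a connected $L_n$-local ring $R$ with $L_{n-1}R\simeq L_{n-1}\Sph$ such that, for every finite group $G$, there is a continuous surjection $\pi_1(R)\to G$ which is trivial on the image of $\pi_1(L_{n-1}R)$.
\end{theorem}

\begin{proof}
Apply Construction~\ref{con-gluing} to $S=\prod_{\mathbb N}T$ and the unit map $Q=L_{n-1}\Sph\to L_{n-1}S$. The ring $Q$ is connected by Corollary~\ref{cor-idempotents}, because $L_0Q=\Q$. By Theorem~\ref{thm-idempotent}, the hypotheses of Proposition~\ref{prop-loops} hold for every $r$.
\end{proof}

To produce a kernel as well, we enlarge the rational factor of $L_{n-1}T$ to a disc. This does not create new covers at height $n$, but the rational disc carries a Kummer cover. The next lemma will show that the Kummer cover does not split.

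\begin{lemma}\label{lem-root}
Let $B_0$ be a $p$-complete $T$-algebra with $B_0[\tau^{-1}]\neq0$, and put $\Lambda=\pi_0B_0$. Then $1+x$ has no $p$-th root in $\Lambda[[x]][\tau^{-1}]$.
\end{lemma}

\begin{proof}
Suppose that $\sigma^p=1+x$. Then $\sigma(0)^p=1$, so after dividing by $\sigma(0)$ we may assume that $\sigma(0)=1$. Since $\Lambda[\tau^{-1}]$ is a $\Q$-algebra, the image of $\sigma$ in $\Lambda[\tau^{-1}][[x]]$ is the binomial series $\sum_j\binom{1/p}{j}x^j$. We have $\tau=p$ in $\Lambda[\tau^{-1}]$, so there is an integer $c$ such that all the numbers $p^c\binom{1/p}{j}$ lie in the image of $\Lambda\to\Lambda[\tau^{-1}]$.

The $p$-adic valuation of $\binom{1/p}{j}$ is at most $-j$, and $\Lambda$ is a $\Z_{(p)}$-algebra. Hence $1/p$ is the image of some $\lambda\in\Lambda$, and $1-p\lambda$ maps to zero. But $1-p\lambda$ acts invertibly on $B_0/p$, and $B_0$ is $p$-complete, so $1-p\lambda$ is a unit. This contradicts $\Lambda[\tau^{-1}]\neq0$.
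\end{proof}

\begin{construction}\label{con-final}
Let $S=T^{BS^1}$, so that $\pi_0S=\pi_0T[[x]]$. By Theorem~\ref{thm-idempotent} we can write $L_{n-1}S=\Phi\times\Psi$, where $\Phi=S[\tau^{-1}]$ is rational. Let $\zeta$ be a primitive $p$-th root of unity. In $\pi_0\Phi$ we have $1+\gamma+\dots+\gamma^{p-1}=p-\tau=0$, and $1+x$ is a unit. The discrete ring $\Q(\zeta)[t^{\pm1}]$ is \'etale over the free rational ring $\Q[t]$. So by \cite[Corollary 7.5.4.6]{HA} there is a map of rings
\[
\Q(\zeta)[t^{\pm1}]\to\Phi,\qquad\zeta\mapsto\gamma,\quad t\mapsto1+x.
\]
Form the pullback
\[
N=\Sph\times_{\Q(\zeta)}\Q(\zeta)[t^{\pm1}]
\]
along $t\mapsto1$. The maps $N\to\Q(\zeta)[t^{\pm1}]\to\Phi$ and $N\to\Sph\to\Psi$ define a map $Q=L_{n-1}N\to L_{n-1}S$. We put $R=S\times_{L_{n-1}S}Q$.
\end{construction}

\begin{theorem}\label{thm-neither}
Let $R$ be the $L_n$-local ring of Construction~\ref{con-final}. Then $L_mR$ is connected for all $0\leq m\leq n$. For every $0\leq m<n$, the map $\pi_1(L_mR)\to\pi_1(R)$ is neither injective nor surjective.
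\end{theorem}

\begin{proof}
For $m<n$ we have $L_mR\simeq L_mN$. In particular, $L_0R$ is the discrete domain $\Q+(t-1)\Q(\zeta)[t^{\pm1}]$. So every $L_mR$ is connected by Corollary~\ref{cor-idempotents}. Now fix $m<n$.

The ring $T$ is a retract of $S$. By Theorem~\ref{thm-idempotent}, the image of $e$ in $\pi_0L_{n-1}S$ therefore does not come from $\pi_0S$. Proposition~\ref{prop-loops} gives a surjection $\pi_1(R)\to C_2$ which is trivial on the image of $\pi_1(Q)$, and so on the image of $\pi_1(L_mR)$. Thus the map is not surjective.

For injectivity, consider the Kummer cover $\Q(\zeta)[t^{\pm1/p}]$ of $\Q(\zeta)[t^{\pm1}]$. Its fibre at $t=1$ is $\Q(\zeta)^{\times p}$. By Milnor patching \cite[\S2]{Milnor}, we can glue it to $\Z^{\times p}$ and obtain a finite \'etale algebra over $\pi_0N=\Z\times_{\Q(\zeta)}\Q(\zeta)[t^{\pm1}]$. Let $N'$ be the corresponding finite \'etale $N$-algebra, so that $L_mN'$ is a finite cover of $L_mR$.

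Suppose that $\pi_1(L_mR)\to\pi_1(R)$ is injective. It is then a closed embedding, so every open subgroup of the source contains the preimage of an open normal subgroup of the target. Hence there is a connected finite cover $B$ of $R$ such that $L_mN'$ splits after base change to $L_mB$. The map $R\to\Phi$ factors through $L_mR$, since $\Phi$ is rational. It follows that $1+x$ has a $p$-th root in $\pi_0(B\otimes_R\Phi)$.

On the other hand, $R\to\Phi$ also factors through $S$. The cover $B$ has constant positive degree, so it is descendable by Theorem~\ref{thm-NP}. Its base change $B_0$ along $R\to S\to T$ is then a descendable finite cover of $T$. In particular, $B_0[\tau^{-1}]\neq0$ by Theorem~\ref{thm-idempotent}. Being perfect over $T$, the ring $B_0$ is $K(n)$-local and so $p$-complete. As $BS^1$ is simply connected, Lemma~\ref{lem-cochains}(a) gives
\[
B\otimes_RS\simeq B_0\otimes_TT^{BS^1}\simeq B_0^{BS^1}.
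\]
Therefore $\pi_0(B\otimes_R\Phi)=\pi_0B_0[[x]][\tau^{-1}]$. By Lemma~\ref{lem-root} this ring contains no $p$-th root of $1+x$, which is a contradiction.
\end{proof}

\end{document}
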